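# The anomaly in the quantum master equation for Hodge correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the differential of the twistor integral of every decorated graph on a family of punctured Riemann surfaces, for any genus, valence and number of loops. It is the graph differential plus an anomaly, and an explicit gauge transformation removes the anomaly. For uni-trivalent graphs, all loop integrals vanish and the anomaly is a sum of wheels weighted by odd zeta values. As a consequence, the quantum master equation stated by Kodani and Terashima fails for every hyperbolic curve, and it holds after adding an explicit counterterm. We also obtain linear relations among Hodge correlators in every genus.

## 1 Introduction

Goncharov [Gon] attached to a punctured Riemann surface a collection of integrals indexed by plane trivalent trees, the Hodge correlators. They describe the real mixed Hodge structure on the unipotent fundamental group. For a family $X\to B$ with marked sections $S$, they are the coefficients of a connection on $B\times\mathbb C^2$ which is flat over the twistor line $\{(1-u,u)\}$. See [Kod] for recent work on this connection.

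Guided by perturbative Chern–Simons theory, Kodani and Terashima [KT] admitted graphs with loops. They defined an effective action $\mathbf S=\mathbf S_{\rm tree}+\hbar\mathbf S_{\text{1-loop}}$ with values in a DG Lie algebra of uni-trivalent graphs. Their main theorem [KT, Theorem 5.3.16] states that on the twistor line

$$d\mathbf S+\tfrac12[\mathbf S,\mathbf S]+\hbar\,\delta\mathbf S=0. \tag{1.1}$$

It is deduced from a formula $dZ(\Gamma)=Z(\partial\Gamma)$ for the integral of a uni-trivalent graph $\Gamma$ [KT, Theorem 5.3.12]. Convergence is treated there for graphs with at most one 4-valent vertex.

The natural general statement is that $Z$ is a morphism of differential graded algebras on all graphs. We determine exactly how far this is true. Every graph integral converges absolutely, is smooth on $B$, and satisfies

$$dZ(\Gamma)=Z(\partial\Gamma)+\sum_{k=3,5,\dots}(u(1-u))^{k-1}du\wedge Z(\rho_k\Gamma) \tag{1.2}$$

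for explicit operators $\rho_k$ (Theorem 5.1.1). The $\rho_k$ are derivations commuting with $\partial$. Composing $Z$ with their path-ordered exponential therefore gives a morphism of differential graded algebras on the whole graph complex (Theorem 5.2.2).

For uni-trivalent graphs everything can be evaluated (Theorem 5.3.2). We find that $\mathbf S_{\text{1-loop}}=0$ identically, and that the left side of (1.1) equals $\hbar\mathcal A$, where

$$\mathcal A=-\frac12\sum_{k=3,5,\dots}\binom{2k}{k}\frac{\zeta(k)}{(2\pi i)^k}\,(u(1-u))^{k-1}du\ \sum_{s\in S}|X_s^k| . \tag{1.3}$$

Here $|X_s^k|$ is the wheel with $k$ spokes labelled by the loop around $s$. Thus (1.1) is correct modulo $\hbar$ and on each slice $u=\text{const}$. It is false in the $du$ direction exactly when the punctured fibres are hyperbolic, and in that case no equivariant one-loop term can repair it (Theorem 6.2.1). The terms missing in [KT] come from a whole cycle of the graph colliding with a puncture. The action $\mathbf S_{\rm tree}-\hbar\int_0^u\mathcal A$ does satisfy (1.1).

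The closest earlier work is that of Rossi and Willwacher [RW]. For configurations in $\mathbb C$ they used the same family of propagators, and they constructed the graph cocycles that define our $\rho_k$. So (1.2) extends their mechanism to families of curves of any genus, and it supplies the link with [RW] asked for in [KT, §1]. Stokes' theorem for such propagators goes back to [ARTW], and our vanishing lemma uses Kontsevich's argument [Kon, §6.6]. The action of graph cocycles on complexes of graphs with external vertices is due to Willwacher [Wil]; for decorated versions see [CW, Fel].

The identity $\delta\mathbf S_{\rm tree}=\mathcal A$ has the shape of the second Kashiwara–Vergne equation [AT, AKKN]. Hain [Hai] proved that Hodge theory gives solutions of the Kashiwara–Vergne problem for curves with a quasi-algebraic framing. Corollary 6.1.1 is an explicit counterpart for the integrals themselves. It holds in families, needs no framing, and determines all constants.

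Section 2 fixes the propagator and Section 3 contains the analysis. Section 4 treats the graph complex. The main theorems are proved in Section 5, and Section 6 draws consequences.

### Notation

The Dolbeault operators are $\partial',\partial''$, and $\partial$ is the graph differential. We put $\ell(t)=\frac1{2\pi i}\log|t|^2$. The algebra of smooth forms on $B$ with coefficients in $\mathbb C[u,du]$ is denoted by $\Omega$. Tate twists are suppressed. Signs and the scale of the Green function are fixed below, and the failure of (1.1) does not depend on these choices (Example 6.2.2).

## 2 Review of the twistor propagator

This section recalls the building blocks of the integrals, following [Gon, §7].

### 2.1 Green functions

Let $X\to B$ be a proper holomorphic submersion whose fibres are connected curves of genus $g$. Let $S=\{s_0,\dots,s_m\}$ be disjoint holomorphic sections, and put $S^*=S\setminus\{s_0\}$. Fix a nowhere vanishing holomorphic section $v$ of $s_0^*T_{X/B}$. Our statements are local on $B$, so we take $B$ to be a polydisc. Then $H=H^1(X_b;\mathbb C)$ is constant, with symplectic form $(\alpha,\beta)=\int_{X_b}\alpha\wedge\beta$.

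Let $\Pi$ be the period matrix and $A(x)$ the Abel integral from $s_0$. Write $A=A'+\Pi A''$ with real vectors $A',A''$. The forms $a_j=dA'_j$ and $b_j=dA''_j$ are closed on $X$, are harmonic on the fibres, and pull back to zero under $s_0$. They give a symplectic basis of $H$, and we identify $H$ with their span.

With $E$ the prime form [Fay], the normalized Green function is

$$G(x,y)=\ell\Big(\frac{E(x,y)}{E(x,s_0)E(s_0,y)}\Big)+\frac{4\pi}{2\pi i}\,\operatorname{Im}A(x)^T(\operatorname{Im}\Pi)^{-1}\operatorname{Im}A(y).$$

The quotient is a 1-form at $s_0$ and is evaluated on $v$. The function $G$ is symmetric and has the following standard properties.

**(G1)** Away from $x=y$, $x=s_0$ and $y=s_0$, it is smooth on $X\times_BX$, and
$$\partial''\partial'G=K(x,y):=\sum_j\big(a_j(x)\wedge b_j(y)-b_j(x)\wedge a_j(y)\big).$$

**(G2)** Near the diagonal and away from $s_0$, the function $G-\ell(t(x)-t(y))$ is smooth for any fibre coordinate $t$.

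**(G3)** Let $t$ vanish on $s_0$, with $dt(v)=1$, and let $x$ be near $s_0$. Then $G-\ell(1/t(x))$ is smooth for $y$ away from $s_0$, and $G-\ell(1/t(x)-1/t(y))$ is smooth for $y$ near $s_0$. Both functions vanish on $x=s_0$.

Property (G1) follows by polarizing $\partial''\partial'\big(\operatorname{Im}A^T(\operatorname{Im}\Pi)^{-1}\operatorname{Im}A\big)=i\sum_j dA'_j\wedge dA''_j$. The other two follow from the simple zero of $E$ on the diagonal.

### 2.2 The twistor operator

Goncharov's operator on the twistor plane is $w\partial'-z\partial''+(z\,dw-w\,dz)$. On the line $(z,w)=(1-u,u)$ it becomes
$$\mathsf DF=u\,\partial'F-(1-u)\,\partial''F+F\,du .$$
It commutes with holomorphic pullback, and $d\,\mathsf DF=\partial''\partial'F$, where $d$ includes the $u$ direction. The propagator is $\mathsf DG$.

Put $\theta(t)=\mathsf D\ell(t)$. Then $\theta(tt')=\theta(t)+\theta(t')$, and $d\theta(t)=\delta_{t=0}$ as currents.

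## 3 Compactified configuration spaces and logarithmic forms

We work on complex compactifications. There the only singular factors are the 1-forms $\theta(t)$, and these square to zero.

### 3.1 Stokes' formula

Let $f:Y\to B$ be a proper holomorphic submersion. Let $D=\bigcup D_a$ be a divisor with smooth components, locally given by $t_1\cdots t_r=0$ in fibre coordinates.

A function on $Y\setminus D$ is *logarithmic* if it is locally a smooth function plus a constant linear combination of the $\ell(t_a)$. A form is *admissible* if it is locally a finite sum of terms
$$\theta(t_{a_1})\wedge\dots\wedge\theta(t_{a_j})\wedge\eta,\qquad a_1<\dots<a_j,$$
with $\eta$ smooth on $Y$ and polynomial in $u,du$. Admissible forms make up a differential algebra on $Y\setminus D$, which contains $\mathsf DF$ for every logarithmic $F$.

At a general point of $D_a$, write $\omega=\theta(t_a)\wedge\eta+\eta'$ with $\eta,\eta'$ smooth, and put $\operatorname{Res}_a\omega=\eta|_{D_a}$.

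**Lemma 3.1.1.** *For admissible $\omega$, the fibre integral $f_*\omega$ converges absolutely and is smooth on $B$. Moreover*
$$d f_*\omega=f_*d\omega+\sum_a (f|_{D_a})_*\operatorname{Res}_a\omega .$$

*Proof.* The coefficients of $\theta(t_a)$ are $O(1/|t_a|)$, and distinct factors involve distinct variables. This gives local integrability. In product coordinates the singular factors do not depend on the point of $B$, so a partition of unity gives smoothness.

A product of the $\theta(t_a)$ is a tensor product of currents in separate variables, so the Leibniz rule applies to it. Hence the differential of the current $\omega$ is the pointwise differential plus $\sum_a\delta_{D_a}\wedge\operatorname{Res}_a\omega$. This also shows that the residues are well defined and admissible on $D_a$. Now push forward. No sign arises, since the fibres have even dimension. ∎

**Lemma 3.1.2.** *Let $B$ be a point and $n=\dim_{\mathbb C}Y$.*

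1. *If $\xi$ is a polynomial in logarithmic functions, their differentials and smooth forms, then $d\xi$ is integrable and $\int_Yd\xi=0$.*
2. *Let $F_1,\dots,F_r$ be logarithmic, with $r\ge1$. Let $\eta$ be smooth and closed of type $(p,q)$, with $r+p+q=2n$. Then for all $z,w$,*
$$\int_Y\bigwedge_j(w\partial'F_j-z\partial''F_j)\wedge\eta=0 .$$

*Proof.* (1) Locally $\xi$ is a sum of smooth forms times tensor products of the one-variable currents $\ell^j$ and $d(\ell^j)$. Since $\ell^j$ lies in $W^{1,1}_{\rm loc}$, the differentials of these currents have no singular part.

(2) By type, the integrand equals $w^{n-p}(-z)^{n-q}\,dF_1\wedge\dots\wedge dF_r\wedge\eta$. Apply (1). ∎

### 3.2 Boundary strata

For a finite set $I$ with $|I|\ge2$, let $M_I$ be the space of injections $\zeta:I\to\mathbb C$ modulo complex affine maps. It has complex dimension $|I|-2$.

For a finite set $N$, let $Y_N\to B$ be the Fulton–MacPherson compactification of the space of $N$-configurations in the fibres of $X\setminus S$ [FM, Li]. It is an iterated blow-up of the fibre power $X^N$, and its boundary is a divisor as in §3.1. The components $D_I$ are indexed by the sets
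$$I\subset N\sqcup S,\qquad |I|\ge2,\qquad |I\cap S|\le1 .$$

A dense open part of $D_I$ is the product of $M_I$ with the configuration space in which $I$ has become a single point. Near this part, the points of $I$ have fibre coordinates $x+t\zeta_i$, where $t$ is an equation of $D_I$. If $I$ contains $s\in S$, we take $x=s$ and $\zeta_s=0$.

By (G2) and (G3), all the functions $G(x_i,x_j)$ and $G(x_i,s)$ with $s\in S^*$ are logarithmic on $Y_N$. The space $M_I$ is itself a configuration space of $\mathbb P^1\setminus\{0,1,\infty\}$, so §3.1 applies to it too.

### 3.3 Local integrals

A *bare graph* on $I$ is a monomial $\gamma=e_1\cdots e_r$ in the exterior algebra on the unordered pairs in $I$. Let $\nabla$ be the odd derivation sending every edge to $1$. Then $\nabla^2=0$, and
$$\nabla\gamma=(e_2-e_1)\cdots(e_r-e_1),\qquad \gamma=e_1\,\nabla\gamma\qquad(r\geq1).$$

For $e=\{i,j\}$ put $f_e=\pm(\zeta_i-\zeta_j)$. Substituting $\theta(f_e/f_{e'})$ for $e-e'$ in $\nabla\gamma$ gives a form $\omega^0_\gamma$ on $M_I$. Define
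$$\mu(\gamma)=\int_{M_I}\omega^0_\gamma\in\mathbb C[u,du].$$
Let $\epsilon$ be the functional equal to $1$ on the graph with two vertices and one edge, and to $0$ on all other bare graphs.

**Lemma 3.3.1** (cf. [RW]).

1. *We have $\mu=\epsilon+\sum_{k=3,5,\dots}(u(1-u))^{k-1}du\;\tau_k$. Here $\tau_k$ is a numerical functional supported on graphs with $k+1$ vertices and $2k$ edges.*
2. *We have $\mu\circ\nabla=0$. Also $\mu(\gamma)=0$ if $\gamma$ is disconnected or has a cut vertex.*

*Proof.* (1) The case $|I|=2$ is clear. Let $|I|=k+1\ge3$. Then $\mu(\gamma)$ has degree $r-2k+1$, so only $r=2k-1$ and $r=2k$ matter. In the first case it vanishes by Lemma 3.1.2(2).

In the second case write $\omega^0_\gamma=\mathsf DF_1\wedge\dots\wedge\mathsf DF_{2k-1}$. Exactly one factor supplies $du$, and by Lemma 3.1.2(1) all $2k-1$ choices contribute equally. Counting types gives
$$\mu(\gamma)=(-u(1-u))^{k-1}du\cdot(2k-1)\int_{M_I}F_{2k-1}\,dF_1\wedge\dots\wedge dF_{2k-2}. \tag{3.1}$$
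Complex conjugation of $M_I$ preserves each $F_j$ and multiplies the orientation by $(-1)^{k-1}$. So (3.1) vanishes for even $k$.

(2) The first claim follows from $\nabla^2=0$. For the second we may assume $|I|\ge3$. Then $\gamma=\pm\gamma_1\gamma_2$, where the vertex sets $I_1,I_2$ have at least two elements each and exactly one in common. A dense open part of $M_I$ is open in $M_{I_1}\times M_{I_2}\times\mathbb C^\times$, the last coordinate $\lambda$ being the relative scale.

If both parts have edges, say $e$ and $e'$, then $\nabla\gamma=\pm(e'-e)\nabla\gamma_1\nabla\gamma_2$, and only the first factor involves $\lambda$. Otherwise no factor does. In neither case does $d\lambda\wedge d\bar\lambda$ occur. ∎

Let $W_k=\prod_{i\in\mathbb Z/k}e_{*i}\,e_{i,i+1}$ be the wheel with hub $*$. Its integral is known; see [Por, §1.1] and the references there. We compute it again to fix the sign.

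**Lemma 3.3.2.** *For odd $k\ge3$,*
$$\tau_k(W_k)=-k\binom{2k}{k}\frac{\zeta(k)}{(2\pi i)^k}.$$

*Proof.* Put $\zeta_*=0$ and $q_j=\zeta_{j+1}/\zeta_j=e^{r_j+i\phi_j}$, so that $q_1\cdots q_k=1$. Then
$$\omega^0_{W_k}=\bigwedge_{j<k}\big(\theta(1-q_j)\wedge\theta(q_j)\big)\wedge\theta(1-q_k).$$
The function $L(q)=\log|1-q|^2$ satisfies
$$L=2\max(r,0)-\sum_{n\ne0}\frac{e^{-|nr|+in\phi}}{|n|},\qquad dL\wedge d\log|q|^2=2i\sum_{n\neq0}\operatorname{sgn}(n)\,e^{-|nr|+in\phi}\,dr\wedge d\phi .$$
Insert this in (3.1) and integrate over the angles first. All Fourier indices must agree, so
$$\tau_k(W_k)=-\frac{(2k-1)(4\pi i)^{k-1}}{(2\pi i)^{2k-1}}\sum_{n\ne0}\frac1{|n|}\int_{\mathbb R^{k-1}}e^{-|n|(|r_1|+\dots+|r_k|)}\,dr_1\cdots dr_{k-1},$$
where $r_k=-r_1-\dots-r_{k-1}$. The terms have one sign, which justifies termwise integration. By Fourier inversion the last integral is
$$\frac{|n|^{1-k}}{2\pi}\int_{\mathbb R}\Big(\frac{2}{1+\xi^2}\Big)^kd\xi=(2|n|)^{1-k}\binom{2k-2}{k-1}.$$
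Finally, $2(2k-1)\binom{2k-2}{k-1}=k\binom{2k}{k}$. ∎

## 4 Graph complex

We describe the graph complex of [KT, §4] by generators, allowing all valences. Every sign is then a Koszul sign.

### 4.1 Decorated graphs

For a finite set $N$ of *internal vertices*, take the exterior algebra on the symbols
$$e_{xy}=e_{yx}\quad(x\ne y),\qquad \alpha_x\quad(\alpha\in H,\text{ linearly}),\qquad x,y\in N\sqcup S^* .$$
A monomial is a *graph*. Its degree is the number of factors minus $2|N|$.

For $x\in N$, the factors $e_{xs}$ and $\alpha_x$ are legs at $x$, decorated by $s$ and $\alpha$. The factors $e_{ss'}$ and $\alpha_s$ are trees with one edge. Connectedness and the loop number $l$ refer to this picture, in which different legs have different ends. As in [KT], there are no self-loops, and double edges vanish. We omit the one-edge tree decorated by two forms, whose integral is defined to be zero there.

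Let $\mathcal D$ be the span of all graphs modulo relabelling of internal vertices. Under disjoint union, it is the free graded commutative algebra on the span of the connected graphs.

### 4.2 The differential and the anomaly operators

Let $\partial_{\rm Cas}$ be the odd derivation with $\partial_{\rm Cas}\alpha_x=0$ and
$$\partial_{\rm Cas}e_{xy}=K_{xy}:=\sum_j\big((a_j)_x(b_j)_y-(b_j)_x(a_j)_y\big).$$

Let $\phi$ be a functional on bare graphs. We assume that it is invariant under relabelling and supported on graphs whose number of edges has a fixed parity $|\phi|$. Define
$$L_\phi\Gamma=\sum_I\phi(\gamma_I)\;\Gamma/I\;-\;\sum_J\phi(\gamma^J)\;\Gamma\setminus J . \tag{4.1}$$

In the first sum, $I\subset N\sqcup S^*$ with $|I|\ge2$ and $|I\cap S^*|\le1$. Write $\Gamma=\gamma_I\Gamma'$, where $\gamma_I$ collects the edges with both ends in $I$. Then $\Gamma/I$ is $\Gamma'$ with $I$ merged into one vertex, which is $s$ if $s\in I$.

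In the second sum, $J\subset N$ is nonempty and no vertex of $J$ carries a form. Write $\Gamma=\gamma\cdot(\Gamma\setminus J)$, where $\gamma$ collects the edges meeting $J$, and regard $\Gamma\setminus J$ as a graph with internal vertices $N\setminus J$. Then $\gamma^J$ is $\gamma$ with all vertices outside $J$ merged into one vertex $*$.

We put
$$\partial=\partial_{\rm Cas}+L_\epsilon,\qquad \rho_k=L_{\tau_k}.$$
On graphs without univalent internal vertices, $L_\epsilon=\partial_\Delta+\partial_{S^*}$, where $\partial_\Delta$ contracts an internal edge and $\partial_{S^*}$ contracts a leg $e_{xs}$. So $\partial$ extends the differential of [KT]. The operator $\rho_k$ has degree $0$ and lowers $|N|$ by $k$.

For two functionals set $(\phi*\psi)(\gamma)=\sum_I\phi(\gamma_I)\psi(\gamma/I)$, summed over the proper vertex subsets with $|I|\ge2$.

**Lemma 4.2.1.**

1. *The graded commutator $[L_\psi,L_\phi]$ equals $L_\chi$, where $\chi=\phi*\psi-(-1)^{|\phi||\psi|}\psi*\phi$.*
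2. *If $\phi\circ\nabla=0$, then $[\partial_{\rm Cas},L_\phi]=0$.*
3. *If $\phi$ vanishes on disconnected graphs and on graphs with a cut vertex, then $L_\phi$ is a derivation.*

*Proof.* (1) The terms of $L_\psi L_\phi\Gamma$ are of four kinds.

- (a) At least one step is a contraction, and the two steps involve disjoint vertex sets. They can be made in either order, so these terms cancel in the commutator.
- (b) We contract $I$, and then contract a set containing the merged vertex. If $I'$ is the set of all vertices involved, these terms sum to $(\phi*\psi)(\gamma_{I'})\,\Gamma/I'$.
- (c) We contract $I\subset N$, and then delete a set containing the merged vertex. If $J\supset I$ is the set of all vertices removed, the term is $-\phi((\gamma^J)_I)\,\psi(\gamma^J/I)\,\Gamma\setminus J$.
- (d) We delete $J_1$ and then $J_2$. With $J=J_1\cup J_2$ and $I=J_2\cup\{*\}$, the term is $(-1)^{|\phi||\psi|}\psi((\gamma^J)_I)\,\phi(\gamma^J/I)\,\Gamma\setminus J$.

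In the commutator, (b) gives the first sum of (4.1) for $\chi$. Kinds (c) and (d) give the parts of the second sum with $*\notin I$ and $*\in I$, respectively.

(2) In $L_\phi\partial_{\rm Cas}\Gamma$, cutting an edge that meets $J$ puts a form on $J$ and contributes nothing. Cutting the edges inside $I$ contributes $\phi(\nabla\gamma_I)K_{xx}\,\Gamma/I=0$, where $x$ is the merged vertex. The other terms sum to $(-1)^{|\phi|}\partial_{\rm Cas}L_\phi\Gamma$.

(3) Suppose that $I$ or $J$ contains internal vertices of both factors of a product. Then $\gamma_I$ or $\gamma^J$ is disconnected or has a cut vertex. ∎

By Lemma 3.3.1, parts (2) and (3) apply to $\epsilon$ and to each $\tau_k$. Also $\epsilon*\epsilon=0$, because the two contractions of a path with two edges cancel. Hence $\partial$ is a derivation with $\partial^2=0$.

### 4.3 The DG Lie algebra of uni-trivalent graphs

Let $\mathcal C\subset\mathcal D$ be the span of the connected graphs whose internal vertices are all trivalent. Such a graph has degree $1-l$. Put $\mathcal C_0=\ker(\partial_\Delta|_{\mathcal C})$. Its dual $\mathfrak g$ is the completed space of uni-trivalent graphs modulo IHX, which is the Lie algebra of [KT, §4.5].

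For $c\in\mathcal C_0$, the part of $\partial^2c=0$ with a 4-valent vertex says that $\partial_\Delta\partial c=0$. Therefore
$$\partial c=\partial^{(1)}c+\partial^{(2)}c,\qquad \partial^{(1)}c\in\mathcal C_0,\quad \partial^{(2)}c\in\mathcal C_0\cdot\mathcal C_0 .$$
The first part lowers $l$ by one, and the second preserves the total loop number.

The differential and bracket of $\mathfrak g$ are dual to these two parts. Explicitly, a $\mathfrak g$-valued form of the kind we consider is a degree-preserving map $\mathbf R:\mathcal C_0\to\Omega[[\hbar]]$. We extend it multiplicatively, and then
$$\delta\mathbf R=-\mathbf R\circ\partial^{(1)},\qquad \tfrac12[\mathbf R,\mathbf R]=-\mathbf R\circ\partial^{(2)}. \tag{4.2}$$

Next we define the wheels. Let $a_j^*,b_j^*,X_s$ $(s\in S^*)$ be the basis dual to $a_j,b_j,s$, and put
$$X_{s_0}=-\sum_{s\in S^*}X_s-\sum_j[a_j^*,b_j^*].$$
A *spoke* $\sigma_i$ at a vertex $i$ is either a leg $e_{is}$ or a fork $e_{ix}\alpha_x\beta_x$. We pair it with tensors as the word $s$ or $\alpha\beta$, respectively. For odd $k\ge3$ and $s\in S$, let $|X_s^k|$ be the functional on $\mathcal C$ given by
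$$\prod_{i\in\mathbb Z/k}\sigma_i\,e_{i,i+1}\longmapsto2k\prod_i\langle X_s,\sigma_i\rangle$$
and by zero on graphs of any other shape. It is well defined because, for odd $k$, reversing the cycle does not change the sign of the monomial. This defines $\mathcal A$ in (1.3).

## 5 The master equation

We first treat arbitrary graphs, and then specialize to uni-trivalent ones.

### 5.1 Graph integrals and their differentials

Let $\omega_\Gamma$ be obtained from $\Gamma$ by the substitutions $e_{xy}\mapsto\mathsf DG(x,y)$ and $\alpha_x\mapsto\alpha(x)$. Let $Z(\Gamma)$ be its integral along the fibres of $X^N\to B$. This is the integral of [KT, §5.3.3].

**Theorem 5.1.1.** *For every graph $\Gamma$, the integral $Z(\Gamma)$ converges absolutely. The map $Z:\mathcal D\to\Omega$ is a morphism of graded algebras and satisfies (1.2).*

*Proof.* The form $\omega_\Gamma$ is admissible on $Y_N$, so Lemma 3.1.1 applies. Multiplicativity follows from Fubini's theorem. By (G1), $d\omega_\Gamma=\omega_{\partial_{\rm Cas}\Gamma}$ away from the boundary. It remains to compute the residues, in the coordinates of §3.2.

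Suppose first that $s_0\notin I$. By (G2), an edge $e$ inside $I$ carries the form
$$\theta(t)+\theta(f_e)+\mathsf Dh_e ,$$
where $h_e$ is smooth and $h_e|_{t=0}$ does not depend on $e$. So the difference of the forms on $e$ and $e'$ is smooth at a general point of $D_I$, and it restricts to $\theta(f_e/f_{e'})$. The factors of $\Gamma'$ are smooth there and restrict to $\omega_{\Gamma/I}$. Since $\gamma_I=e_1\nabla\gamma_I$, the residue is $\omega^0_{\gamma_I}\wedge\omega_{\Gamma/I}$. Its integral is $\mu(\gamma_I)\wedge Z(\Gamma/I)$.

Now let $I=J\cup\{s_0\}$. If a vertex of $J$ carries a form $\alpha$, the residue vanishes because $s_0^*\alpha=0$. Otherwise identify $M_I$ holomorphically with $M_{J\cup\{*\}}$ by placing $i\in J$ at $1/\zeta_i$ and $*$ at $0$. By (G3), each edge meeting $J$ carries the form
$$-\theta(t)+\theta(f_e)+\mathsf Dh_e,\qquad h_e|_{t=0}=0,$$
where $f_e$ is computed in $\gamma^J$. As before, the residue is $-\omega^0_{\gamma^J}\wedge\omega_{\Gamma\setminus J}$. Its integral is $-\mu(\gamma^J)\wedge Z(\Gamma\setminus J)$.

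Sum over all components, and use Lemma 3.3.1(1) and (4.1). ∎

Call an internal vertex *null* if it has valence at most two and carries at most one form.

**Lemma 5.1.2.** *We have $Z(\Gamma)=0$ in each of the following cases.*

1. *$\deg\Gamma\le0$ and $\Gamma$ contains a factor $e_{xy}$. This holds on the whole twistor plane.*
2. *$\Gamma$ has a null vertex.*

*Proof.* (1) Negative degree is trivial. In degree zero, $Z(\Gamma)$ is a function, so we may fix $b\in B$ and $(z,w)$. Split each form on $X_b$ into its holomorphic and antiholomorphic parts, and apply Lemma 3.1.2(2) to the fibre of $Y_N$.

(2) Integrate first over the null vertex. If its valence is less than two, the degree is too small. Otherwise apply Lemma 3.1.2(2) to $X_b$. ∎

### 5.2 Renormalization

The next lemma is the cocycle property of [RW, Proposition 6.1]. We derive it from Theorem 5.1.1 in order to have it with our signs and for all valences.

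**Lemma 5.2.1.** *We have $\epsilon*\tau_k=\tau_k*\epsilon$. Hence $\rho_k$ commutes with $\partial$.*

*Proof.* Let $\gamma$ have $k+2$ vertices and $2k+1$ edges. Name the ends of its first edge $0$ and $1$, and write $\gamma=e_{01}\Gamma$. Regard $\Gamma$ as a graph for $X=\mathbb P^1$, $s_0=\infty$, $S^*=\{0,1\}$ and $G=\ell(x-y)$. For these data, $Z(\Gamma_1)=\mu(e_{01}\Gamma_1)$ for every graph $\Gamma_1$.

The graph $\Gamma$ has degree zero, so $Z(\Gamma)=0$. In (1.2) the graphs $\rho_j\Gamma$ also have degree zero, so only their terms with no remaining vertex survive.

Write $\gamma/e$ for the contraction of an edge, and $\gamma\setminus x$ for the deletion of a univalent vertex with its edge. In both cases the edge is first moved to the front. Then (1.2) reads
$$0=-\sum_{e\ne e_{01}}\mu(\gamma/e)+\sum_{x\ne0,1}\mu(\gamma\setminus x)+\sum_{x\in\{0,1\}}\mu(\gamma\setminus x)-\mu(\gamma/e_{01}),$$
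where $x$ runs over the univalent vertices of $\gamma$. The first two sums come from $L_\epsilon$. The third comes from $I=N\cup\{s\}$, and the last term from $J=N$.

This says that $(\tau_k*\epsilon-\epsilon*\tau_k)(\gamma)=0$. Now apply Lemma 4.2.1(1) and (2). ∎

Put $\rho(u)=\sum_k(u(1-u))^{k-1}\rho_k$ and
$$U(u)=\sum_{r\ge0}(-1)^r\int_{0\le u_1\le\dots\le u_r\le u}\rho(u_r)\cdots\rho(u_1)\,du_1\cdots du_r .$$
On each graph this is a finite sum, polynomial in $u$. It satisfies $U'=-\rho U$ and $U(0)=1$.

**Theorem 5.2.2.** *The map $Z^{\rm ren}=Z\circ U(u):(\mathcal D,\partial)\to(\Omega,d)$ is a morphism of commutative differential graded algebras.*

*Proof.* The $\rho_k$ are derivations commuting with $\partial$. So $U(u)$ is an algebra automorphism commuting with $\partial$. By Theorem 5.1.1,
$$dZ(U\Gamma)=Z(\partial U\Gamma)+du\wedge Z(\rho U\Gamma+U'\Gamma)=Z(U\partial\Gamma).\qquad∎$$

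### 5.3 The quantum master equation

**Lemma 5.3.1.** *For $\Gamma\in\mathcal C$,*
$$dZ(\Gamma)=Z(\partial\Gamma)+\mathcal A(\Gamma),\qquad Z^{\rm ren}(\Gamma)=Z(\Gamma)-\int_0^u\mathcal A(\Gamma).$$

*Proof.* We first list the nonzero terms of $\rho_k$ on a graph all of whose valences are at most three.

Suppose that $I\subset N$. Then $2k$ edges on $k+1$ vertices force $4k\le3(k+1)$. So $\gamma_I$ is a tetrahedron, and contracting it leaves an isolated vertex, which is null.

In every other term the bare graph has vertex set $J\cup\{*\}$, where $J\subset N$, $|J|=k$, and $*$ is either a point of $S^*$ or the merged outside vertex. Let $r_0$ be the number of edges inside $J$ and $r_1$ the number of edges to $*$. Then
$$r_0+r_1=2k,\qquad 2r_0+r_1\le3k,\qquad r_1\le k,$$
the last because double edges vanish. Hence $r_0=r_1=k$, and each vertex of $J$ has one edge to $*$ and two edges inside $J$. Since $*$ is not a cut vertex, the bare graph is $\pm W_k$.

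In all cases only trivalent vertices are removed, and the other vertices gain no edges or forms. So a null vertex stays null under every further $\rho_j$, and terms containing one contribute nothing by Lemma 5.1.2(2).

Now let $\Gamma$ be connected and uni-trivalent. A term of $\rho_k\Gamma$ has no null vertex only if each edge leaving the cycle $J$ is a leg or ends at a vertex with two forms. Then $\Gamma=\pm\prod_i\sigma_ie_{i,i+1}$ as in §4.3, and we may take the plus sign.

The set $I=J\cup\{s\}$ contributes $\tau_k(W_k)\prod_i\langle X_s,\sigma_i\rangle$. The deletion of $J$ contributes $-\tau_k(W_k)$ times a product of factors $\alpha_x\beta_x$, one for each fork. Each such factor has integral $(\alpha,\beta)$ and is killed by every $\rho_j$. As $k$ is odd, this contribution integrates to $\tau_k(W_k)\prod_i\langle X_{s_0},\sigma_i\rangle$. Therefore
$$Z(\rho_k\Gamma)=\frac{\tau_k(W_k)}{2k}\sum_{s\in S}|X_s^k|(\Gamma),\qquad Z(\rho_{k_r}\cdots\rho_{k_1}\Gamma)=0\quad(r\ge2).$$
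Conclude by Lemma 3.3.2 and Theorem 5.1.1. ∎

Under the duality of §4.3, the effective action of [KT] is the map $\mathbf S(c)=\hbar^{l}Z(c)$, for $c\in\mathcal C_0$ with $l$ loops.

**Theorem 5.3.2.**

1. *The integral of every connected uni-trivalent graph with a loop vanishes on the whole twistor plane. Thus $\mathbf S=\mathbf S_{\rm tree}$.*
2. *On the twistor line,*
$$d\mathbf S+\tfrac12[\mathbf S,\mathbf S]+\hbar\,\delta\mathbf S=\hbar\mathcal A .$$
*Equivalently, $\mathbf S_{\rm tree}$ is flat and $\delta\mathbf S_{\rm tree}=\mathcal A$.*
3. *The action $\mathbf S^{\rm ren}=\mathbf S_{\rm tree}-\hbar\int_0^u\mathcal A$ satisfies the quantum master equation (1.1). It is the only solution $\mathbf S_{\rm tree}+\hbar\mathbf R$ whose one-loop term $\mathbf R$ vanishes at $u=0$.*

*Proof.* (1) Such a graph has degree $1-l\le0$, so Lemma 5.1.2(1) applies.

(2) By (4.2), the left side takes the value $\hbar^l(dZ(c)-Z(\partial c))$ on $c$. By Lemma 5.3.1 this is $\hbar^l\mathcal A(c)$, and $\mathcal A$ is supported in $l=1$.

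(3) By (1) and Lemma 5.3.1, $\mathbf S^{\rm ren}(c)=\hbar^lZ^{\rm ren}(c)$. The equation then follows from Theorem 5.2.2.

For uniqueness, define the weight of a graph as $2|N|$ minus the number of forms. The operator $\partial$ lowers it by $2$. Uni-trivalent trees have weight at least $-1$, and one-loop graphs have positive weight. Let $\mathbf R_0$ be the difference of two one-loop terms as in the statement. The coefficient of $\hbar\,du$ in (1.1) expresses $\frac{\partial}{\partial u}\mathbf R_0(c)$ linearly through values of $\mathbf R_0$ in smaller weight. By induction, $\mathbf R_0=0$. ∎

**Remark 5.3.3.** Since $\int_0^1(u(1-u))^{k-1}du=2\big/\big(k\binom{2k}{k}\big)$, the one-loop term of $\mathbf S^{\rm ren}$ at $u=1$ is $\sum_{s\in S}|h(X_s/2\pi i)|$. Here
$$h(x)=\sum_{k=3,5,\dots}\frac{\zeta(k)}kx^k=\frac12\log\frac{\Gamma(1-x)}{\Gamma(1+x)}-\gamma_Ex,$$
with Euler's gamma function and Euler's constant.

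## 6 Some properties of the anomaly

We translate the anomaly into relations among Hodge correlators, and then show that it cannot be avoided.

### 6.1 Relations among Hodge correlators

Consider words with letters in $H\sqcup S^*$. For a vertex $x$, define odd elements recursively by
$$T_x(s)=e_{xs},\qquad T_x(\alpha)=\alpha_x,\qquad T_x(V)=\sum_{V=V'V''}e_{xy}\,T_y(V')\,T_y(V''),$$
where $V',V''$ are nonempty and $y$ is a new internal vertex. For $V$ of length at least two, put
$$F(sV)=T_s(V),\qquad F(\alpha V)=\sum_{V=V'V''}\alpha_y\,T_y(V')\,T_y(V'').$$
This is the sum of all plane trivalent trees decorated by the given word, with their canonical orientations. So $\operatorname{Cor}(V):=Z(F(V))$ is the coefficient of the cyclic word $V$ in Goncharov's twistor connection.

**Corollary 6.1.1.** *Let $V=y_1\cdots y_n$ with $n\ge3$, and let $V_i=y_iy_{i+1}\cdots y_{i-1}$ be its rotations. Then*
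$$\begin{aligned}&\sum_{i}\sum_{j=1}^g\big(\operatorname{Cor}(a_jV_ib_j)-\operatorname{Cor}(b_jV_ia_j)\big)+\sum_{i:\,y_i\in S^*}\operatorname{Cor}(V_i\,y_i)\\&\qquad=\sum_{k=3,5,\dots}\binom{2k}{k}\frac{\zeta(k)}{(2\pi i)^k}(u(1-u))^{k-1}du\ \sum_i\sum_{s\in S}\langle X_s^k,V_i\rangle .\end{aligned}$$

*Proof.* Sum over all ways of cutting the cyclic word into $r\ge3$ arcs $V^1,\dots,V^r$, and put
$$c_V=\sum\prod_{i\in\mathbb Z/r}T_i(V^i)\,e_{i,i+1}.$$

We check that $\partial_\Delta c_V=0$. Contracting a side of a triangle gives a double edge. Every other term arises twice, with opposite signs. If $f$ is the contracted edge and $T,T',T''$ are odd, the two preimages are $(fTT')T''$ and $T(fT'T'')$ inside a tree, and $TfT'$ and $fTT'$ on the cycle. Hence $c_V\in\mathcal C_0$.

Next we compute $\partial^{(1)}c_V$. Contracting the legs $y_i\in S^*$ attached to the cycle gives $\sum F(V_iy_i)$. Applying $\partial_{\rm Cas}$ to the cycle edge $e_{r1}$ gives
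$$\sum_j\big((a_j)_1\,Q\,(b_j)_r-(b_j)_1\,Q\,(a_j)_r\big),\qquad Q=T_1(V^1)e_{12}\cdots e_{r-1,r}T_r(V^r).$$
Summed over all cuts and all cycle edges, these are the terms of $\sum_{i,j}\big(F(a_jV_ib_j)-F(b_jV_ia_j)\big)$ in which the path between the two new legs has at least three vertices.

The omitted terms sum to zero. Those with two vertices on the path are obtained by applying $\partial_{\rm Cas}$ to the two edges of a double edge, so they cancel. Those with one vertex cancel because $\sum_iT_x(V_i)=0$: each cut into two arcs occurs twice, with the two odd factors exchanged.

The left side of the corollary is therefore $Z(\partial^{(1)}c_V)$, which equals $-\mathcal A(c_V)$ by Theorem 5.3.2(2). Finally,
$$|X_s^k|(c_V)=2\sum_i\langle X_s^k,V_i\rangle, \tag{6.1}$$
since a cut into $k$ arcs has $k$ possible starting points. ∎

### 6.2 The anomaly cannot be avoided

Fix $b\in B$. Suppose that a graph has $n_{1,0}$ holomorphic and $n_{0,1}$ antiholomorphic forms on $X_b$. Give it the type
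$$(p,q)=(|N|-n_{1,0},\ |N|-n_{0,1}).$$
Types add under products, and $\partial$ lowers them by $(1,1)$. Counting types of forms shows that a uni-trivalent tree of type $(p,q)$ has integral a constant multiple of $u^p(1-u)^qdu$ on $\{b\}\times\mathbb C$.

Call a one-loop term $\mathbf R$ *equivariant* if, on $\{b\}\times\mathbb C$, its value in type $(p,q)$ is a constant multiple of $u^p(1-u)^q$. This is what the $\mathbb C^\times\times\mathbb C^\times$-equivariance in [KT, Theorem 5.3.16(1)] requires of a function on the twistor plane.

**Theorem 6.2.1.** *The effective action $\mathbf S$ satisfies (1.1) if and only if $g=0$ and $|S|\le2$. In all other cases, $\sum_s|X_s^k|\ne0$ in $\mathfrak g$ for every odd $k\ge3$, and no action $\mathbf S_{\rm tree}+\hbar\mathbf R$ with equivariant $\mathbf R$ satisfies (1.1).*

*Proof.* If $g=0$ and $|S|\le2$, then either $X_{s_0}=0$ or $X_{s_0}=-X_{s_1}$. So $\mathcal A=0$.

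If $|S|\ge3$, take $V=s_1^{k-1}s_2$. If $g\ge1$, take $V=(a_1b_1)^{k-1}b_1a_1$. The sum $\sum_{i,s}\langle X_s^k,V_i\rangle$ equals $-k$ and $k$, respectively. By (6.1), $\sum_s|X_s^k|\neq0$, and so $\mathcal A\ne0$.

Suppose that an equivariant $\mathbf R$ gives a solution. Let $c\in\mathcal C_0$ have one loop and type $(p,q)$, and write $\mathbf R(c)=\lambda u^p(1-u)^q$. Since $\partial c$ has type $(p-1,q-1)$, equation (1.1) gives
$$d\big(\lambda u^p(1-u)^q\big)=\lambda'\,u^{p-1}(1-u)^{q-1}du$$
for some constant $\lambda'$. Thus $\lambda(p-(p+q)u)=\lambda'$. Since $p+q>0$, we get $\lambda=0$. Hence $\mathbf R=0$ on $\{b\}\times\mathbb C$, and (1.1) forces $\delta\mathbf S_{\rm tree}=0$ there. This contradicts $\delta\mathbf S_{\rm tree}=\mathcal A\neq0$. ∎

**Example 6.2.2.** Take $X=\mathbb P^1$, $s_0=\infty$ and $S^*=\{0,1\}$. Let $\Gamma$ be the triangle with legs $1,0,0$. Then $Z(\Gamma)=0$ and $\partial_\Delta\Gamma=\partial_{\rm Cas}\Gamma=0$. Contracting either leg $0$ gives a double edge, so $\partial\Gamma$ is the single tree $e_{1x}e_{0x}e_{xy}e_{0y}e_{y1}$. Its integral is
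$$Z(\partial\Gamma)=\mu(W_3)=-\frac{60\,\zeta(3)}{(2\pi i)^3}\,u^2(1-u)^2du\neq0 .$$
So $dZ(\Gamma)\ne Z(\partial\Gamma)$, whatever signs and nonzero normalizations are used.

The missing term is the residue along the stratum where all three internal vertices collide with $s_0$. In the proof of [KT, Theorem 5.3.12], such strata are discarded by Kontsevich's vanishing lemma. That lemma does not apply to their $du$ component.

### 6.3 Loops of higher valence

The vanishing in Theorem 5.3.2(1) is special to trivalent graphs. With the data of Example 6.2.2, remove a rim edge from $W_k$, for odd $k\geq3$, and place its two ends at $0$ and $1$. The resulting graph has $k-3$ loops, and its integral is $\pm\mu(W_k)\neq0$. Thus the solution of the master equation in Theorem 5.2.2 involves nonzero integrals of arbitrarily large loop number.
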